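# Survival and spread in bisexual branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bisexual branching process, females and males form couples according to a superadditive mating function, and only couples reproduce. The extinction problem for these processes has been solved for one type and for finitely many types. Here countably many types are allowed, so that the population can be distributed in space. Local survival is possible exactly when a nonlinear analogue of the spectral radius exceeds one. On $\mathbb Z^d$, a necessary and sufficient condition for global survival is obtained, together with the almost sure growth rate at each velocity and the asymptotic shape. A population that is supercritical when space is ignored can die out because the sexes drift in different directions. On a nonamenable graph, global survival is not determined by the mean operator.

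## 1. Introduction

A couple living at a site of $\mathbb Z^d$ has a finite family of daughters and sons, who settle at random displacements from their parents. Families are independent and, relative to the parents' position, identically distributed. Within a family any dependence is allowed. If $f$ females and $m$ males of one generation settle at a site, they form $\xi(f,m)$ couples there, and these are the parents of the next generation. The mating function $\xi$ is superadditive,
$$\xi(f+f',m+m')\ge \xi(f,m)+\xi(f',m'),$$
and satisfies $\xi(f,0)=\xi(0,m)=0$ and $\xi(f,m)\le f+m$. Examples are monogamy, $\min\{f,m\}$, promiscuity, $f\min\{1,m\}$, and the integer part of the harmonic mean.

Let $Z_n(x)$ be the number of couples at $x$ in generation $n$. The process survives if $Z_n\neq0$ for every $n$. Let $\mu_F(y)$ and $\mu_M(y)$ be the mean numbers of daughters and sons displaced by $y$, both assumed summable, and let
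$$\phi_F(\theta)=\sum_y e^{\theta\cdot y}\mu_F(y),\qquad \phi_M(\theta)=\sum_y e^{\theta\cdot y}\mu_M(y).$$
Mating in large numbers is described by
$$\bar\xi(f,m)=\sup\{\xi(f',m')/N:\ N>0,\ f'\le Nf,\ m'\le Nm\},\qquad f,m\in[0,\infty],$$
where $f'$ and $m'$ are nonnegative integers.

The model without space is due to Daley (1968). Following Hull (1982) and Bruss (1984), Daley, Hull and Taylor (1986) showed that, degenerate cases apart, it can survive exactly when
$$\bar\xi(\phi_F(0),\phi_M(0))>1.\tag{1.1}$$
Karlin and Kaplan (1973) treated one model with several types. Fritsch, Villemonais and Zalduendo (2022) obtained the criterion for any finite number of types, using finite-dimensional concave Perron–Frobenius theory. No general criterion seems to be known for infinitely many types, and space is the natural source of these.

For an asexual population, displacements have no bearing on survival, and the growth rates and shape were found by Biggins (1978, 1979). With two sexes, different families interact wherever they meet, so even survival depends on the displacements.

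It will be assumed that a single couple can found any finite population. Precisely, for the process started from any one couple and for each finite configuration $z$,
$$\mathbb P(Z_n\ge z)>0\quad\text{for all large } n.\tag{1.2}$$
This holds, for example, if for each $|y|\le 1$ the family of one couple can form two couples at displacement $y$.

Let $C_F$ and $C_M$ be the closed convex hulls of the supports of $\mu_F$ and $\mu_M$, and put
$$\kappa(\theta)=\log\bar\xi(\phi_F(\theta),\phi_M(\theta)),\qquad D=C_F\cap C_M.\tag{1.3}$$
Define
$$g(a)=\begin{cases}\inf_\theta\{\kappa(\theta)-\theta\cdot a\},&a\in D,\\ -\infty,&a\notin D,\end{cases}\qquad \gamma=\sup_a g(a),\qquad W=\{a:g(a)\ge0\}.\tag{1.4}$$

**Theorem 1.1.** *Assume (1.2), and start from any finite nonempty population. The process survives with positive probability if and only if $\gamma>0$. In that case, almost surely on survival,*
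$$\frac1n\log Z_n(\lfloor na\rfloor)\to g(a)\qquad\text{for every } a\in\operatorname{int}W.$$
*If also $W$ is bounded, as it is when $\phi_F$ and $\phi_M$ are finite near the origin, then almost surely on survival $n^{-1}\{x:Z_n(x)>0\}\to W$ in the Hausdorff metric. In particular, when $d=1$, the rightmost couple then has speed*
$$\min\Big\{\sup D,\ \inf_{\theta>0}\frac{\kappa(\theta)}{\theta}\Big\}.$$

The survival criterion includes the critical case $\gamma=0$. It needs no moment condition on the displacements, and none on the family size beyond a finite mean. Nor need $\bar\xi$ be continuous, which it is not under promiscuity. There is, however, no carrying capacity in the model.

The new feature is that $\kappa$ need not be convex. When $D=\mathbb R^d$, the number $\gamma$ is the value at the origin of the closed convex minorant of $\kappa$, and this can be less than $\kappa(0)$. So (1.1) does not suffice for survival.

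For an example, take monogamous couples on $\mathbb Z$ with independent Poisson numbers of daughters and sons, each with mean $\lambda$. Let daughters step independently to the right with probability $p$ and to the left with probability $p'$, and otherwise stay, where $p,p'>0$ and $p+p'<1$. Let sons do the same with $p$ and $p'$ exchanged. Then (1.1) says that $\lambda>1$, but survival is possible if and only if
$$\lambda\big(1-(\sqrt p-\sqrt{p'})^2\big)>1.\tag{1.5}$$
Growth at some velocity for each sex is not enough: there must be one velocity that suits both.

There is a related deterministic literature. Miller, Shaw, Inouye and Neubert (2011) proposed a speed of the form $\inf_{\theta>0}\kappa(\theta)/\theta$ for a two-sex integrodifference equation. Spectral theory for order-preserving homogeneous maps, with spatial applications, is developed by Thieme (2013) and by Zhang and Zhao (2026). In deterministic models an arbitrarily thin population can still mate, whereas here an individual at a sparsely populated site usually has no partner. Theorem 1.1 shows that on $\mathbb Z^d$ this does not alter the form of the speed. Theorem 2.3 shows that on other graphs it can decide survival.

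The next section states the general results, and Theorem 1.1 is deduced from them in Section 3. The remaining sections contain the proofs.

## 2. Results for superadditive processes

Let $\mathcal T$ be a countable set of types. A configuration is a finitely supported function $z$ from $\mathcal T$ to the nonnegative integers. Its total is $|z|$, and $\delta_\sigma$ is one couple of type $\sigma$. Inequalities between functions are pointwise.

**Definition 1.** A Markov chain $(Z_n)$ on configurations is *superadditive* if $0$ is absorbing and, for all $z$ and $z'$, the law of $Z_1$ started from $z+z'$ stochastically dominates the law of the sum of independent copies started from $z$ and from $z'$.

This covers every bisexual process with countably many types of couple and of individual, finite families and a superadditive mating function. Write $\mathbb P_z$ and $\mathbb E_z$ when $Z_0=z$. The *mean operator* acts on functions $u:\mathcal T\to[0,\infty]$ by
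$$Qu(\tau)=\sup\{N^{-1}\,\mathbb E_zZ_1(\tau):\ N>0,\ z\le Nu\}.\tag{2.1}$$
For finitely many types this is the operator of Fritsch, Villemonais and Zalduendo (2022). It is called *primitive* if, for all $\sigma$ and $\tau$, $Q^n\delta_\sigma(\tau)>0$ for all large $n$. By Lemma 4.1, (1.2) implies primitivity.

**Theorem 2.1.** *Suppose $Q$ is primitive. Then $\rho=\lim_n (Q^n\delta_\sigma(\tau))^{1/n}$ exists in $(0,\infty]$ and does not depend on $\sigma$ or $\tau$. Fix $\sigma$ and let $U=\{\sup_nZ_n(\sigma)=\infty\}$.*

(i) *If $\rho\le1$, then $\mathbb P_z(U)=0$ for every $z$.*

(ii) *If $\rho>1$, then $\mathbb P_z(U)\to1$ as $z(\sigma)\to\infty$. Almost surely on $U$, $n^{-1}\log Z_n(\tau)\to\log\rho$ for every $\tau$.*

(iii) *Under (1.2), $U$ agrees almost surely with the event of local survival, $\{Z_n(\sigma)>0\text{ infinitely often}\}$. From any $z\ne0$, this event has positive probability if and only if $\rho>1$.*

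For finite $\mathcal T$, parts (i) and (ii) give the criterion of Fritsch, Villemonais and Zalduendo (2022), who assume that $|Z_n|$ tends to $0$ or $\infty$. When $Q$ is linear, part (iii) is the known criterion for local survival of an asexual branching random walk; see Zucca (2011).

Now let $\mathcal T=I\times\mathbb Z^d$, with $I$ finite, and suppose the transition law is invariant under translations of $\mathbb Z^d$. Fix a type $o$ located at the origin, and write $o+x$ for its translate by $x$. Let
$$e_\theta(i,x)=e^{-\theta\cdot x},\qquad q(n,x)=Q^n\delta_o(o+x).$$
In this setting (1.3) is replaced by
$$\kappa(\theta)=\inf_{n\ge1}\frac1n\log\max_{i}Q^ne_\theta(i,0),\qquad D=\overline{\operatorname{conv}}\{x/n:\ n\ge1,\ q(n,x)>0\},\tag{2.2}$$
and $g$, $\gamma$ and $W$ are again defined by (1.4).

**Theorem 2.2.** *Consider a translation-invariant superadditive chain on $I\times\mathbb Z^d$ that satisfies (1.2) and $\kappa(0)<\infty$, started from any $z\neq0$. Then $\log\rho=g(0)$, and the following hold.*

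(i) *The process survives with positive probability if and only if $\gamma>0$.*

(ii) *If $\gamma>0$, then $W$ has nonempty interior. Almost surely on survival, for every compact $K\subset\operatorname{int}W$,*
$$\max_{i\in I,\ x\in nK\cap\mathbb Z^d}\Big|\frac1n\log Z_n(i,x)-g(x/n)\Big|\to0.$$

(iii) *If $\gamma>0$ and $W$ is bounded, then, almost surely on survival, $n^{-1}\log|Z_n|\to\gamma$ and $n^{-1}\{x:Z_n(i,x)>0\}\to W$ in the Hausdorff metric for each $i$.*

Thus, on $\mathbb Z^d$, the mean operator settles global survival as well as local survival. The next result shows that this cannot extend to all type spaces.

Let $P$ be a symmetric, irreducible, aperiodic stochastic matrix on $\mathcal T$, and let $r=\lim_nP^n(\sigma,\sigma)^{1/n}$. This is also the norm of $P$ on $\ell^2(\mathcal T)$; see Woess (2000), Section 10.

**Theorem 2.3.** *Suppose that a couple at $\sigma$ has Poisson numbers of daughters and of sons at each $\tau$, all independent and each with mean $\lambda P(\sigma,\tau)$. Suppose mating is monogamous at each site. If $\lambda r>1$, there is local survival with positive probability. If $\lambda r\le1$, the whole population dies out almost surely.*

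Here $Qu=\lambda uP$. The same mean operator arises if each daughter disperses together with one brother. That process is an ordinary branching random walk, and it can survive whenever $\lambda>1$.

For a symmetric random walk on a nonamenable group, $r<1$ [Kesten (1959)]. So when $1<\lambda\le1/r$, one of these two processes can survive and the other cannot. This interval is the weak survival phase of asexual branching random walk, studied by Pemantle and Stacey (2001), and independent dispersal of the sexes removes all of it.

## 3. From the general results to two sexes

The link with the Introduction is the following result, proved in Section 9.

**Proposition 3.1.** *Suppose a couple at $\sigma$ has on average $\mu_F(\sigma,\tau)$ daughters and $\mu_M(\sigma,\tau)$ sons at $\tau$, both finite, and that mating at each site is governed by $\xi$. Then*
$$Qu(\tau)=\bar\xi\Big(\sum_\sigma u(\sigma)\mu_F(\sigma,\tau),\ \sum_\sigma u(\sigma)\mu_M(\sigma,\tau)\Big).$$
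*For the process of Section 1, under (1.2), the definitions (1.3) and (2.2) agree.*

*Proof of Theorem 1.1.* Since $\bar\xi(f,m)\le f+m$, $\kappa(0)$ is finite, and Theorem 2.2 applies. Note that
$$W=\{a\in D:\ \theta\cdot a\le\kappa(\theta)\text{ for all }\theta\}.$$
This set is bounded when $\kappa$ is finite near the origin. When $d=1$ and $W$ is nonempty, only $D$ and the constraints with $\theta>0$ affect its right endpoint. This gives the speed. ∎

Two special cases are simple. Suppose first that daughters and sons have the same mean displacement $\bar a$. Then $\bar a\in D$, and Jensen's inequality gives $\kappa(\theta)\ge\kappa(0)+\theta\cdot\bar a$. Hence $\gamma=\kappa(0)$, and (1.1) is the criterion for survival.

Second, under monogamy $\kappa=\min\{\log\phi_F,\log\phi_M\}$. Hence $g=\min\{g_F,g_M\}$, where
$$g_F(a)=\inf_\theta\{\log\phi_F(\theta)-\theta\cdot a\}$$
and $g_M$ is defined similarly. So $W$ is the intersection of the two asexual shapes. In the example of Section 1, $g$ is even and concave. Therefore $\gamma=g(0)=\log\inf_\theta\phi_F(\theta)$, which gives (1.5).

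## 4. Preliminaries

Write $\langle \ell,u\rangle=\sum_\sigma \ell(\sigma)u(\sigma)$, with $0\cdot\infty=0$, and let $\mathcal F_n$ be generated by $Z_0,\dots,Z_n$.

Superadditivity makes the one-step law stochastically increasing in the initial configuration. By induction, the domination in Definition 1 then holds with $Z_n$ in place of $Z_1$. In particular, the law of $Z_n$ is increasing in $z$, and
$$\mathbb E_zZ_n\ge\sum_\sigma z(\sigma)\,\mathbb E_{\delta_\sigma}Z_n.\tag{4.1}$$

Lévy's zero–one law will be used in the following form: an event $G$ determined by the process occurs almost surely on $\{\limsup_n\mathbb P(G\mid\mathcal F_n)>0\}$. If $G$ is unaffected by shifting time, then $\mathbb P(G\mid\mathcal F_n)=\mathbb P_{Z_n}(G)$.

**Definition 2.** A map $R$ from $[0,\infty]^{\mathcal T}$ to itself is an *$s$-operator* if:

- $R(cu)=cRu$ for $0\le c<\infty$;
- $R(u+v)\ge Ru+Rv$;
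- $Ru_j\uparrow Ru$ whenever $u_j\uparrow u$.

An $s$-operator is increasing, and compositions of $s$-operators are $s$-operators.

**Lemma 4.1.** *$Q$ is an $s$-operator, and $\mathbb E_zZ_n\le Q^nz$.*

*Proof.* Homogeneity and monotonicity are immediate from (2.1). Suppose $z\le Nu$ and $z'\le N'v$. Then $\lfloor L/N\rfloor z+\lfloor L/N'\rfloor z'\le L(u+v)$, so
$$L\,Q(u+v)\ge\lfloor L/N\rfloor\,\mathbb E_zZ_1+\lfloor L/N'\rfloor\,\mathbb E_{z'}Z_1.$$
Dividing by $L$ and letting $L\to\infty$ gives superadditivity.

If $u_j\uparrow u$ and $z\le Nu$, then $z\le(1+\varepsilon)Nu_j$ for large $j$, because $z$ has finite support. This gives continuity from below.

For a random configuration $Z$, the three properties give
$$\mathbb E[QZ]=\sum_zQ\big(\mathbb P(Z=z)\,z\big)\le Q(\mathbb EZ).$$
Since $\mathbb E_zZ_1\le Qz$, the last assertion follows by induction. ∎

Write $v\ll u$ if $v$ is finite, nonnegative and finitely supported, and $v(\tau)<u(\tau)$ whenever $v(\tau)>0$. The next lemma is a one-sided form of the law of large numbers that Fritsch, Villemonais and Zalduendo (2022) proved for finitely many types.

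**Lemma 4.2.** *Let $u\ge0$ be finite and finitely supported, and let $v\ll Q^nu$. Then*
$$\inf_{z\ge Nu}\mathbb P_z(Z_n\ge Nv)\to1\qquad\text{as }N\to\infty.$$

*Proof.* Let $n=1$ and $v(\tau)>0$. Choose $N'$ and $z'\le N'u$ with $\mathbb E_{z'}Z_1(\tau)>N'v(\tau)$. If $z\ge Nu$, then $Z_1(\tau)$ dominates a sum of $\lfloor N/N'\rfloor$ independent variables with this mean. The weak law of large numbers applies, and there are only finitely many such $\tau$.

For $n>1$, take $w_j\ll Q^{n-1}u$ with $w_j\uparrow Q^{n-1}u$. Then $v\ll Qw_j$ for large $j$. Now use induction and the Markov property. ∎

**Lemma 4.3.** *Suppose $\mathbb P_z(Z_n(\tau)\ge L)\ge\frac12$. If $h$ is a positive integer and $z'\ge hz$, then*
$$\mathbb P_{z'}\big(Z_n(\tau)<hL/4\big)\le e^{-h/8}.$$

*Proof.* Under $\mathbb P_{z'}$, $Z_n(\tau)$ dominates $L$ times a Binomial$(h,\frac12)$ variable. Apply Hoeffding's inequality. ∎

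## 5. Weights for the mean operator

For an irreducible nonnegative matrix there is a positive subinvariant vector at the spectral radius [Vere-Jones (1967)]. The usual construction sums powers of the matrix, and so relies on linearity. For an $s$-operator, separation of convex sets can be used instead.

**Proposition 5.1.** *Let $R$ be a primitive $s$-operator. Then $\rho(R)=\lim_n(R^n\delta_\sigma(\tau))^{1/n}$ exists in $(0,\infty]$ and does not depend on $\sigma$ or $\tau$. If $\rho=\rho(R)$ is finite, there is an $\ell:\mathcal T\to(0,\infty)$ with*
$$\langle\ell,Ru\rangle\le\rho\,\langle\ell,u\rangle\qquad\text{for all }u.\tag{5.1}$$

*Proof.* Monotonicity and homogeneity give
$$R^{m+n}\delta_\sigma\ge R^m\delta_\sigma(\tau)\,R^n\delta_\tau.\tag{5.2}$$
So $R^n\delta_\sigma(\sigma)$ is supermultiplicative and eventually positive. Fekete's lemma gives the limit when $\sigma=\tau$. The rest of the first assertion follows from (5.2) and primitivity.

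Suppose $\rho<\infty$, and fix a type $o$. For finite $A\subset\mathcal T$, let $R_Au=1_A\,Ru$ and
$$\mathcal C_A=\{v\in\mathbb R^A:\ v\le Ru-\rho u\text{ on }A,\text{ for some finite }u\ge0\text{ supported in }A\}.$$
This is a convex cone, because $R$ is homogeneous and superadditive.

The cone contains no strictly positive vector. If it did, there would be a nonzero, finite, finitely supported $u$ with $Ru\ge\rho'u$ for some $\rho'>\rho$. By primitivity, $R^m\delta_o\ge cu$ for some $m$ and $c>0$. Then $R^{m+n}\delta_o\ge c(\rho')^nu$ for all $n$, contradicting the definition of $\rho$.

Separating $\mathcal C_A$ from the open positive orthant gives a nonzero $\ell_A\ge0$ on $A$ with
$$\langle\ell_A,R_Au\rangle\le\rho\,\langle\ell_A,u\rangle\tag{5.3}$$
for all $u$ supported in $A$. (Infinite values of $u$ are covered by continuity from below.) Iterating, when $o\in A$,
$$\ell_A(\sigma)\,R_A^n\delta_o(\sigma)\le\rho^n\ell_A(o).\tag{5.4}$$

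The sets $A$ must now be chosen so that $\ell_A(o)>0$. Take finite sets $B_j\uparrow\mathcal T$ containing $o$. Let $A_j$ be the union, over $n\ge0$, of the supports of $R_{B_j}^n\delta_o$. Then
$$R_{A_j}^n\delta_o=R_{B_j}^n\delta_o\uparrow R^n\delta_o\qquad\text{as }j\to\infty,$$
so $A_j\uparrow\mathcal T$. By (5.4), $\ell_{A_j}(o)=0$ would force $\ell_{A_j}=0$. Hence we may normalize by $\ell_{A_j}(o)=1$.

By (5.4) again, $\ell_{A_j}(\sigma)$ is bounded in $j$ for each $\sigma$. So a subsequence converges pointwise to some $\ell$ with $\ell(o)=1$. Fatou's lemma turns (5.3) into (5.1) for finite, finitely supported $u$, and monotone convergence extends it to all $u$. Finally, $\rho^n\ell(\sigma)\ge\ell(o)R^n\delta_\sigma(o)$, so $\ell(\sigma)>0$. ∎

On $\mathbb Z^d$ the weight can be taken to be exponential. The argument uses the fixed ray property of abelian groups, as in the linear theory of Conze and Guivarc'h (1974).

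**Proposition 5.2.** *Let $R$ be a primitive $s$-operator on $I\times\mathbb Z^d$, with $I$ finite, that commutes with translations. If $\rho=\rho(R)<\infty$, there are $\theta\in\mathbb R^d$ and $C<\infty$ with*
$$R^ne_\theta\le C\rho^ne_\theta\qquad\text{for all }n.$$

*Proof.* Let $\mathcal K$ be the set of $\ell\ge0$ that satisfy (5.1) and $\ell(o)=1$. It is nonempty and convex, and its members are strictly positive. It is pointwise bounded, since $\ell(\sigma)R^n\delta_o(\sigma)\le\rho^n$. It is closed under pointwise limits, by the argument that ended the last proof. So it is compact in the product topology.

For a coordinate vector $y$, the map $\ell\mapsto\ell(\cdot+y)/\ell(o+y)$ takes $\mathcal K$ continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point, and this satisfies $\ell(\cdot+y)=c\,\ell$ for some $c>0$. The members of $\mathcal K$ that satisfy this equation, with this $c$, form a nonempty compact convex set. That set is preserved by the maps for the other coordinates. Treating the coordinates in turn produces a member of $\mathcal K$ of the form
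$$\ell(i,x)=h_ie^{\theta\cdot x},\qquad h_i>0.$$

For $v\in[0,\infty)^I$, write $ve_\theta$ for the function $v_ie^{-\theta\cdot x}$. By translation invariance and homogeneity, $R(ve_\theta)=(Mv)e_\theta$, where $(Mv)_i=R(ve_\theta)(i,0)$.

Let $u_N$ be the restriction of $ve_\theta$ to $[-N,N]^d$. For $L<N$ and $x\in[-(N-L),N-L]^d$,
$$Ru_N(i,x)\ge e^{-\theta\cdot x}Ru_L(i,0).$$
Therefore (5.1), applied to $u_N$, gives
$$(2N-2L+1)^d\sum_ih_i\,Ru_L(i,0)\le\rho\,(2N+1)^d\,h\cdot v.$$
Letting $N\to\infty$ and then $L\to\infty$ shows that $h\cdot Mv\le\rho\,h\cdot v$. Iterating from $v=(1,\dots,1)$ gives the result. ∎

## 6. The growth function

The conditions of Theorem 2.2 are assumed in this section. By (5.2) and translation invariance,
$$q(m+n,x+y)\ge q(m,x)\,q(n,y).\tag{6.1}$$

**Lemma 6.1.**

(i) *For all $n\ge1$ and $x$, $q(n,x)\le\exp(n\,g(x/n))$.*

(ii) *For each $z$ there are a constant $C$ and an integer $c\ge1$ such that, for all $n$, $i$ and $x$,*
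$$\mathbb E_zZ_n(i,x)\le C\exp\Big((n+c)\,g\Big(\frac{x}{n+c}\Big)\Big).\tag{6.2}$$

(iii) *The function $g$ is concave, upper semicontinuous and bounded above. It is finite and continuous on $\operatorname{int}D$, which contains the origin, and its supremum there is $\gamma$.*

(iv) *If $\gamma>0$, then $\operatorname{int}W=\{a\in\operatorname{int}D:g(a)>0\}$, and this set is nonempty.*

*Proof.* (i) Suppose $q(n,x)>0$, so that $x/n\in D$. Let $\alpha_k=\max_iQ^ke_\theta(i,0)$. If $\alpha_k$ is finite, then $Q^{kn}e_\theta\le\alpha_k^ne_\theta$. Since $\delta_o\le e_\theta$, (6.1) gives
$$q(n,x)^k\le q(kn,kx)\le\alpha_k^ne^{-k\theta\cdot x}.$$
Take $k$th roots, and minimize over $k$ and $\theta$.

(ii) By primitivity there are $c_1,c_2\ge1$ and $\varepsilon>0$ with $Q^{c_1}\delta_o\ge\varepsilon z$ and $Q^{c_2}\delta_{(i,0)}(o)\ge\varepsilon$ for all $i$. Then (5.2) gives
$$Q^nz(i,x)\le\varepsilon^{-2}q(n+c_1+c_2,x).$$
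Now use Lemma 4.1 and part (i).

(iii) Concavity, upper semicontinuity and the bound $g\le\kappa(0)$ are clear from (1.4). Primitivity puts the origin in $\operatorname{int}D$. By part (i) and concavity, $g$ is finite on the convex hull of $\{x/n:q(n,x)>0\}$, which contains $\operatorname{int}D$. Hence $g$ is continuous on $\operatorname{int}D$. If $a\in D$ and $0\le t<1$, then $ta\in\operatorname{int}D$ and $g(ta)\ge tg(a)+(1-t)g(0)$. This gives the claim about the supremum.

(iv) By part (iii), the set on the right is nonempty and open, and it lies in $W$. Conversely, a point of $\operatorname{int}W$ lies in $\operatorname{int}D$. It is also a proper convex combination of a point of $W$ and a point where $g>0$, so $g$ is positive there. ∎

The next result shows that the bound in part (i) is sharp, whether or not $\kappa$ is convex.

**Proposition 6.2.** *Let $a\in\operatorname{int}D$ have rational coordinates. There is a $k\ge1$, with $ka\in\mathbb Z^d$, such that*
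$$\lim_n\frac1{nk}\log q(nk,nka)=g(a).$$

*Proof.* Choose a rational $t\in(0,1)$ with $a/t\in\operatorname{int}D$. Then $a/t$ is a convex combination of finitely many points $x/n$ with $q(n,x)>0$. All these points are rational, so the weights can be taken rational. By (6.1), $q(k',k'a/t)>0$ for some $k'$, and then for every multiple of $k'$.

Take $k$ so that $tk$ is a large multiple of $k'$, and put $b=ka\in\mathbb Z^d$. Then $q(tk,b)>0$, with $(1-t)k$ generations to spare. Use half of these to pass from $(i,0)$ to $o$, and the rest to pass from $o+b$ to $(j,b+y)$. Primitivity and (5.2) then give
$$Q^k\delta_{(i,0)}(j,b+y)>0\qquad\text{for all }i,j\in I\text{ and }|y|\le1.$$

Define $Ru(i,x)=Q^ku(i,x+b)$. This is an $s$-operator that commutes with translations, and the last display makes it primitive. Also,
$$\rho(R)=\lim_nq(nk,nb)^{1/n}\le e^{kg(a)},$$
by Lemma 6.1(i).

Take $\theta$ from Proposition 5.2 and evaluate its conclusion at $(i,-nb)$. This gives
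$$Q^{kn}e_\theta(i,0)\le C\rho(R)^ne^{n\theta\cdot b}.$$
Hence $k\kappa(\theta)\le\log\rho(R)+\theta\cdot b$. So $\log\rho(R)\ge k(\kappa(\theta)-\theta\cdot a)\ge kg(a)$. ∎

Taking $a=0$ shows that $\log\rho=g(0)$.

## 7. Lower bounds on numbers

The lower bound comes from a process embedded at multiples of a large generation, as it does for asexual populations [Biggins (1979); Biggins (2012), Section 5]. Here the units of the embedded process are large groups of couples at a single site, because the mean operator is only attained by large groups.

To cover Theorem 2.1 at the same time, this section allows $I$ to be countable and $d$ to be zero. When $d=0$, the simplex below and its interior are both the single point of $\mathbb R^0$.

**Proposition 7.1.** *Consider a translation-invariant superadditive chain on $I\times\mathbb Z^d$ with $Q$ primitive. Let $k\ge1$ and $\Lambda\ge2$ be integers. Let $b_0,\dots,b_d\in\mathbb Z^d$ be affinely independent, with $q(k,b_l)>4\Lambda$ for each $l$, and let $\Delta$ be the simplex with vertices $b_l/k$. Fix $j\in I$, and let $G$ be the event that*
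$$\liminf_n\frac1n\min_{x\in nK\cap\mathbb Z^d}\log Z_n(j,x)\ge\frac{\log\Lambda}{k}\qquad\text{for every compact }K\subset\operatorname{int}\Delta.$$
*Then $\inf\{\mathbb P_z(G):z\ge N\delta_o\}\to1$ as $N\to\infty$.*

*Proof.* Let $A_m$ be the set of sums of $m$ of the $b_l$, with repetition allowed. It has at most $(m+1)^{d+1}$ points. By rounding coefficients, every point of $mk\Delta$ is within distance $s=\sum_l|b_l|$ of $A_m$.

Choose $n_0$ so that $Q^t\delta_o(j,y)>0$ whenever $t\ge n_0$ and $|y|\le s$. By Lemma 4.2 there is an integer $N_0$ such that, starting from $N_0\delta_o$, each of the following events has probability at least $\frac12$:
$$\{Z_k(o+b_l)\ge4\Lambda N_0\},\qquad 0\le l\le d;$$
$$\{Z_t(j,y)\ge1\},\qquad n_0\le t<n_0+k,\quad |y|\le s.$$

Start from $z\ge hN_0\delta_o$, where $h$ is a positive integer, and define
$$E_m=\{Z_{mk}(o+y)\ge h\Lambda^mN_0\text{ for all }y\in A_m\},$$
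$$E'_m=\{Z_{mk+t}(j,x)\ge h\Lambda^m/4\text{ for all }n_0\le t<n_0+k\text{ and }x\in mk\Delta\cap\mathbb Z^d\}.$$
Then $E_0$ holds.

Apply Lemma 4.3 at time $mk$, with $h\Lambda^m$ in place of $h$, once for each inequality in $E_{m+1}$ and in $E'_m$. This gives
$$\mathbb P_z\big(E_m\setminus(E_{m+1}\cap E'_m)\big)\le C(m+1)^{d+1}\exp(-h\Lambda^m/8),$$
where $C$ does not depend on $m$, $h$ or $z$. The sum of these bounds over $m$ tends to zero as $h\to\infty$.

It remains to note that $\bigcap_mE'_m\subset G$. Write $n=mk+t$ with $n_0\le t<n_0+k$. For compact $K\subset\operatorname{int}\Delta$ and large $n$, $nK\subset mk\Delta$, and the inclusion follows. ∎

The event $G$ is unaffected by shifting time or translating space, because it refers to all compact subsets of $\operatorname{int}\Delta$.

## 8. Upper bounds and proofs of the main results

*Proof of Theorem 2.1.* The existence of $\rho$ is part of Proposition 5.1. When $\rho<\infty$, take $\ell$ from that proposition. Then
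$$\mathbb E[\langle\ell,Z_{n+1}\rangle\mid\mathcal F_n]\le\langle\ell,QZ_n\rangle\le\rho\,\langle\ell,Z_n\rangle.$$
So $\rho^{-n}\langle\ell,Z_n\rangle$ is a nonnegative supermartingale, and $\sup_n\rho^{-n}Z_n(\tau)<\infty$ almost surely for every $\tau$. This gives (i) and the upper bound in (ii).

Now let $1<\rho'<\rho$. For large $k$, $Q^k\delta_\sigma(\sigma)>4\Lambda$ with $\Lambda=\lceil(\rho')^k\rceil$. Apply Proposition 7.1 with $d=0$, $o=\sigma$ and $j=\tau$. When $\tau=\sigma$, $G\subset U$, and this gives the first claim in (ii). For any $\tau$, $\limsup_n\mathbb P_{Z_n}(G)=1$ on $U$, so $G$ occurs almost surely on $U$. Letting $\rho'\uparrow\rho$ completes (ii).

Assume (1.2) and fix $N$. Whenever $Z_n(\sigma)>0$, the conditional probability that there are ever $N$ couples of type $\sigma$ is at least a positive constant. By Lévy's law this happens almost surely on local survival. Hence local survival agrees with $U$. From any $z\ne0$, (1.2) gives a positive probability of reaching a configuration with $Z_n(\sigma)$ as large as desired. So (iii) follows from (i) and (ii). ∎

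*Proof of Theorem 2.2.* The identity $\log\rho=g(0)$ was obtained in Section 6. The rest is divided into four steps.

*Survival when $\gamma>0$, and the lower bound in* (ii). Let $a\in\operatorname{int}W$ and $0<\beta<g(a)$. By Lemma 6.1 there are arbitrarily small simplices $\Delta\subset\operatorname{int}D$, with rational vertices $a_l$, such that $a\in\operatorname{int}\Delta$ and $g(a_l)>\beta$ for each $l$. By Proposition 6.2 there is a common $k$ with $ka_l\in\mathbb Z^d$ and
$$q(k,ka_l)>4\lceil e^{k\beta}\rceil\qquad\text{for each }l.$$

Apply Proposition 7.1 with $\Lambda=\lceil e^{k\beta}\rceil$, and take $N$ so that $\mathbb P_z(G)\ge\frac12$ whenever $z\ge N\delta_o$. By (1.2), translation invariance and the finiteness of $I$, any nonempty population has probability bounded away from zero of producing a translate of $N\delta_o$. Hence
$$\inf_{z\ne0}\mathbb P_z(G)>0.$$
So survival has positive probability and, by Lévy's law, $G$ occurs almost surely on survival.

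Given a compact $K\subset\operatorname{int}W$, cover it by finitely many compact sets, each interior to such a simplex. Take each $\beta$ close to the values of $g$ on its simplex. This gives the lower bound in (ii).

*The upper bound in* (ii). Let $\varepsilon>0$. By (6.2) and the uniform continuity of $g$ near $K$,
$$\mathbb E_zZ_n(i,x)\le\exp\big(n(g(x/n)+\varepsilon)\big)$$
for all $x\in nK$ and all large $n$. There are only $O(n^d)$ such sites, so Markov's inequality and Borel–Cantelli give the bound.

*Extinction when $\gamma\le0$.* Suppose survival has positive probability from some configuration. By (1.2), every single couple then has survival probability at least some $\pi>0$. So $\mathbb E_z|Z_n|\ge\pi|z|$ for all $z$ and $n$, by (4.1).

As in the proof of Theorem 2.1(iii), (1.2) and Lévy's law show that $\sup_n|Z_n|=\infty$ almost surely on survival. Stopping when $|Z_n|$ first reaches $N$ gives
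$$\liminf_n\mathbb E_{\delta_{(i,0)}}|Z_n|\ge\pi^2N\qquad\text{for every }N\text{ and }i.$$
Hence there are $k$ and $s$ such that, from each $\delta_{(i,0)}$, the expected number of couples in $[-s,s]^d$ in generation $k$ is at least 2.

By (4.1) and induction, starting from $\delta_o$, the expected number in $[-ms,ms]^d$ in generation $mk$ is at least $2^m$. Comparing this with (6.2) gives
$$2^m\le C\,|I|\,(2ms+1)^de^{(mk+c)\gamma}\qquad\text{for all }m.$$
Thus $\gamma\ge k^{-1}\log2>0$. This completes (i).

*Proof of* (iii). Let $W^\varepsilon$ be the open $\varepsilon$-neighbourhood of the compact set $W$. By upper semicontinuity, $g\le-\eta_0$ on the boundary of $W^\varepsilon$, for some $\eta_0>0$.

Fix $a_0\in W$. For $a\notin W^\varepsilon$, the segment from $a_0$ to $a$ meets that boundary at some point $a'$. Concavity then gives
$$g(a)\le-\eta_0\,\frac{|a-a_0|}{|a'-a_0|}.$$
So there is an $\eta>0$ with $g(a)\le-\eta(1+|a|)$ outside $W^\varepsilon$.

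By (6.2), the expected number of couples outside $(n+c)W^\varepsilon$ in generation $n$ is at most
$$C|I|\sum_xe^{-\eta(n+|x|)},$$
which is summable in $n$. Hence, almost surely, all couples eventually lie in $nW^{2\varepsilon}$. Since $W$ is the closure of its interior, this and (ii) give the convergence to $W$.

The same estimates show that $\mathbb E_z|Z_n|\le e^{n(\gamma+o(1))}$, so $\limsup_n n^{-1}\log|Z_n|\le\gamma$ almost surely. The matching lower bound follows from (ii) and parts (iii) and (iv) of Lemma 6.1. ∎

## 9. Formulas for two sexes

*Proof of Proposition 3.1.* The proof of Lemma 4.1 shows that $\bar\xi$ is homogeneous, superadditive and continuous from below, and that $\mathbb E\bar\xi(F,M)\le\bar\xi(\mathbb EF,\mathbb EM)$ for integer-valued $F$ and $M$. Also $\xi\le\bar\xi$.

Let $F$ and $M$ be the numbers of females and males settling at $\tau$, and let $f$ and $m$ be the two sums in the statement. If $z\le Nu$, then
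$$\mathbb E_zZ_1(\tau)\le\bar\xi(\mathbb E_zF,\mathbb E_zM)\le N\bar\xi(f,m).$$
So $Qu(\tau)\le\bar\xi(f,m)$.

For the converse, continuity from below allows us to assume that $u$ is finite and finitely supported. Start from $\lfloor Nu\rfloor$, so that $(F,M)/N\to(f,m)$ in probability. Suppose $f'$ and $m'$ are integers with $(f',m')\le N'(f,m)$. With probability tending to one,
$$(F,M)\ge\lfloor(1-\varepsilon)N/N'\rfloor\,(f',m').$$
Superadditivity then gives $Qu(\tau)\ge(1-\varepsilon)\xi(f',m')/N'$. This proves the formula for $Q$.

On $\mathbb Z^d$ the formula gives $Qe_\theta=\bar\xi(\phi_F(\theta),\phi_M(\theta))\,e_\theta$. So the two definitions of $\kappa$ agree.

Let $D$ be given by (2.2). Since $\xi$ is not identically zero, $\bar\xi(f,m)>0$ exactly when $f$ and $m$ are both positive. By induction, $q(n,x)>0$ implies that $x$ is a sum of $n$ points of the support of $\mu_F$, and also of $n$ points of the support of $\mu_M$. Hence $D\subset C_F\cap C_M$. In particular, $C_F\cap C_M$ has nonempty interior, and it remains to show that each interior point $a$ lies in $D$.

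Write $B(w,L)$ for the closed Euclidean ball with centre $w$ and radius $L$. Choose finite subsets of the two supports whose convex hulls both contain $B(a,\eta)$, for some $\eta>0$. Let $s$ be the greatest distance from $a$ to a point of these subsets, and take
$$L\ge\max\{s,\ s^2/(2\eta),\ \sqrt d\}.$$

Suppose $u$ is positive at all lattice points of $B(w,L)$, and let $x$ be a lattice point of $B(w+a,L)$. Put $v=x-w-a$. There is a $y$ in the chosen subset for females with $(y-a)\cdot v\ge\eta|v|$. Then
$$|x-y-w|^2\le|v|^2-2\eta|v|+s^2\le L^2.$$
The last inequality holds because the middle expression is convex in $|v|$ and is at most $L^2$ when $|v|$ is $0$ or $L$. Thus $u(x-y)\mu_F(y)>0$. The same argument applies to males, so $Qu(x)>0$.

By primitivity, $q(c,\cdot)$ is positive on $B(0,L)$ for some $c$. It follows that $q(c+n,\cdot)$ is positive at the lattice points of $B(na,L)$ for every $n$. Each of these balls contains a lattice point, so $a\in D$. ∎

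## 10. Survival on other graphs

*Proof of Theorem 2.3.* A couple at $\sigma$ can give rise to any number of couples at $\tau$ whenever $P(\sigma,\tau)>0$. Since $P$ is irreducible and aperiodic, (1.2) holds. By Proposition 3.1, $Qu=\lambda uP$, so $\rho=\lambda r$. When $\lambda r>1$, Theorem 2.1 gives local survival with positive probability.

Given $\mathcal F_n$, the numbers $F$ and $M$ of females and males settling at $\tau$ are independent, and each has mean $\lambda(Z_nP)(\tau)$. Since $\min\{F,M\}^2\le FM$,
$$\mathbb E\big[\|Z_{n+1}\|_2^2\mid\mathcal F_n\big]\le\lambda^2\|Z_nP\|_2^2\le(\lambda r)^2\|Z_n\|_2^2.$$
When $\lambda r\le1$, $\|Z_n\|_2^2$ is therefore a nonnegative supermartingale. As $|Z_n|\le\|Z_n\|_2^2$, the total population is almost surely bounded.

A population of at most $N$ couples has no daughters with probability at least $e^{-\lambda N}$. By Lévy's law, extinction is almost sure. ∎
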